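\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A short proof of the orbit decidability criterion\\ for the conjugacy problem in extensions of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bogopolski, Martino and Ventura proved that, under suitable hypotheses on the ends of a short exact sequence
$1\to F\to G\to H\to 1$, solving the conjugacy problem in $G$ is equivalent to deciding the orbits of $G$ on $F$. We
give a shorter proof, in which the whole reduction is one displayed equivalence. The proof needs only a finite set
covering the conjugators in $H$ modulo a cyclic subgroup. For the hyperbolic quotients to which the theorem is applied,
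a ball is such a set, so no separate algorithm for conjugacy or for centralizers in $H$ is required.
\end{abstract}

\section{Introduction}\label{intro}

Let $F$ be a group and $\varphi$ an automorphism of $F$. For $p,q\in F$, write $p\sim_{\varphi}q$ when
$q=(x\varphi)^{-1}px$ for some $x\in F$. This relation is called \emph{$\varphi$-twisted conjugacy}. It appears as soon
as $F$ is normal in a larger group, because conjugation by $F$ on a coset of $F$ is twisted conjugation in disguise.

Bogopolski, Martino, Maslakova and Ventura~\cite{BMMV} used this fact, together with a theorem of Brinkmann~\cite{Br},
to solve the conjugacy problem in free-by-cyclic groups. Miller~\cite{M} had shown that the problem can be unsolvable
in free-by-free groups. The main theorem of Bogopolski, Martino and Ventura~\cite[Theorem~3.1]{BMV}, restated below as
Theorem~\ref{main}, explains the difference. For a large class of extensions $1\to F\to G\to H\to 1$, the only possible
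obstacle to deciding conjugacy in $G$ lies in the orbits of $G$ on $F$. The theorem has since been applied with $F$ a
braid group~\cite{GV}, Thompson's group~\cite{BuMV} and a solvable Baumslag--Solitar group~\cite{MRV}; see~\cite{V} for
a survey.

The proof in~\cite{BMV} works in two stages. First it conjugates one input until both inputs lie in the same coset of
$F$. Then it lifts representatives for a centralizer in $H$, and compares one auxiliary element of $F$ with a list of
others. Sale's quantitative version of the argument~\cite[Theorem~3.1]{S} has the same two stages and the same
auxiliary elements.

Our proof has one stage. We lift conjugators instead of centralizing elements, and we twist by the \emph{second}
input. The preliminary conjugation then disappears, and all that is left is to test finitely many elements for
membership in the twisted class of the identity. The two underlying facts come from~\cite{BMMV,BMV}: the description of
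twisted conjugacy above, and the remark that the powers of an element act trivially on it by conjugation. What we offer
is therefore a more economical use of these facts, not a different method. Since the original proof takes less than a
page, the saving in Theorem~\ref{main} itself is modest. It is larger in the application to hyperbolic quotients, where
one thin quadrilateral replaces the centralizer algorithms of~\cite[Proposition~4.11]{BMV}.

We follow the notation of~\cite{BMV}. Maps act on the right, $u^g=g^{-1}ug$, the symbol $\sim$ stands for conjugacy,
and $C_H(h)$ is the centralizer of $h$ in $H$. Section~\ref{prelim} fixes the algorithmic conventions.
Section~\ref{proof} contains the complete proof of the theorem and uses no outside result. Section~\ref{hyperbolic},
which is not needed for that proof, weakens the hypotheses on $H$ and treats hyperbolic groups.

\section{Algorithmic conventions}\label{prelim}

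Our conventions are those of~\cite[Section~2]{BMV}. Group elements are encoded by finite objects, on which products and
inverses are computable. A short exact sequence
$$
1\longrightarrow F\stackrel{\alpha}{\longrightarrow}G\stackrel{\beta}{\longrightarrow}H\longrightarrow 1
$$
is \emph{algorithmic} if we can compute images under $\alpha$ and $\beta$, a $\beta$-preimage of each element of $H$,
and the $\alpha$-preimage of each element of $\ker\beta$. We identify $F$ with $\ker\beta$ and write $\bar g$ for
$g\beta$. Each $g\in G$ determines, effectively, an automorphism $\varphi_g\colon x\mapsto x^g$ of $F$. These
automorphisms form the \emph{action subgroup} $A_G\leqslant Aut(F)$.

The following decision problems will occur.
\begin{itemize}
\item The \textbf{conjugacy problem} CP($G$) asks whether $u\sim v$, for $u,v\in G$. Its \textbf{restriction to $F$}
asks the same question, with conjugators in $G$, for $u,v\in F$.
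\item The \textbf{twisted conjugacy problem} TCP($F$) asks whether $p\sim_{\varphi}q$, for $p,q\in F$ and
$\varphi\in Aut(F)$.
\item The \textbf{orbit problem} for $A\leqslant Aut(F)$ asks, for $p,q\in F$, whether $q$ is conjugate in $F$ to
$p\varphi$ for some $\varphi\in A$. When it is solvable, $A$ is called \emph{orbit decidable}.
\end{itemize}

A solution to CP($H$) solves the word problem in $H$, and so decides membership of elements of $G$ in $F$. As
in~\cite{BMV}, we take it to return a conjugator when one exists. This is automatic whenever the elements of $H$ can be
enumerated, for instance when they are given as words in finitely many generators: try them one after another.

\section{The criterion and its proof}\label{proof}

\begin{thm}[Bogopolski--Martino--Ventura, \cite{BMV}]\label{main}
Suppose that the short exact sequence $1\to F\to G\to H\to 1$ is algorithmic, and that
\begin{itemize}
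\item[(i)] TCP($F$) is solvable;
\item[(ii)] CP($H$) is solvable;
\item[(iii)] from any $h\in H\setminus\{1\}$ one can compute finitely many elements $z_1,\ldots,z_t$ with
$C_H(h)=\langle h\rangle z_1\sqcup\cdots\sqcup\langle h\rangle z_t$.
\end{itemize}
Then each of the following statements implies the other two:
\begin{itemize}
\item[(a)] CP($G$) is solvable;
\item[(b)] the restriction of CP($G$) to $F$ is solvable;
\item[(c)] $A_G$ is orbit decidable.
\end{itemize}
\end{thm}

\demo Statements (b) and (c) concern the same problem, since $(p\varphi_g)^x=p^{gx}$ for $p,x\in F$ and $g\in G$, and
(b) is a special case of (a). Assume (b), and let $u,v\in G$. If $u\in F$, answer ``no'' when $v\notin F$, and use (b)
when $v\in F$.

Let $u\notin F$. The solutions $c\in H$ of $\bar u^{\,c}=\bar v$ form finitely many cosets
$\langle\bar u\rangle c_1,\ldots,\langle\bar u\rangle c_t$, which we can list: (ii) either shows that there is no
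solution (so $t=0$) or gives one solution $c$, and then (iii) with $h=\bar u$ gives $c_i=z_ic$. Lift each $c_i$ to
$y_i\in G$. Every $g\in G$ with $u^g=v$ has the form $u^ky_ix^{-1}$ with $k\in\mathbb{Z}$ and $x\in F$, and $u^k$
commutes with $u$. Hence
\begin{equation}\label{key}
u\sim v\iff \exists\, i\ \exists\, x\in F:\ u^{y_i}=v^x \iff \exists\, i:\ 1\sim_{\varphi_v}v^{-1}u^{y_i},
\end{equation}
where the second equivalence is the identity $v^{-1}v^x=(x\varphi_v)^{-1}x$. The elements $v^{-1}u^{y_i}$ lie in $F$
because $\bar u^{\,c_i}=\bar v$, so (i) decides the last condition. \qed

\begin{rmk}\emph{
For comparison, the proof in~\cite{BMV} finds and lifts a conjugator in $H$, and replaces $u$ by a conjugate with
$\bar u=\bar v$. It then writes $v=uf$, lifts the $z_i$ in a second round, defines $p_i\in F$ by conjugating $u$ with
these lifts, and rearranges the conjugacy equation into $f\sim_{\varphi_u}p_i$. In~(\ref{key}) there is one round of
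lifting, and neither input is changed. The elements $u^{y_i}$ already lie in the coset $vF$, and by taking $v$ as the
base point of that coset we have no need for $f$. The automorphism $\varphi_v$ is read directly from the input.}
\end{rmk}

\section{Applying the criterion to hyperbolic quotients}\label{hyperbolic}

The proof above never uses that the cosets $\langle\bar u\rangle c_i$ are distinct, and it refers to centralizers only
in order to list them. So we may replace (ii) and (iii) by the word problem and the following condition.
\begin{itemize}
\item[$(*)$] From $a,b\in H$ with $a\neq1$ one can compute a finite set $S\subseteq H$ such that every $c$ with $a^c=b$
lies in $\langle a\rangle S$.
\end{itemize}
This is an algorithmic relative of the metric condition (c$'$) in~\cite[Theorem~3.1]{S}. It follows from (ii) and
(iii), by taking $S=\{c_1,\ldots,c_t\}$.

\begin{prop}\label{cover}
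Theorem~\ref{main} remains true if, instead of (ii) and (iii), we assume that $H$ has solvable word problem and
satisfies $(*)$.
\end{prop}

\demo The word problem decides membership in $F$. For $u\notin F$, compute $S$ for the pair $\bar u,\bar v$, and let
$c_1,\ldots,c_t$ be those $s\in S$ with $\bar u^{\,s}=\bar v$. An element $\bar u^ks$ solves this equation exactly when
$s$ does, so the solutions form the cosets $\langle\bar u\rangle c_i$. Now apply~(\ref{key}). \qed

The advantage of $(*)$ is that a bound on lengths is enough to verify it. We obtain such a bound by adapting the
quadrilateral argument of Bridson and Haefliger for centralizers~\cite[III.$\Gamma$.3.10]{BH}, which is also used
in~\cite{BMV}. Below, $|\cdot|$ and $d$ are the word length and the word metric for a fixed finite generating set.

\begin{prop}\label{ball}
Let $H$ be a hyperbolic group whose non-trivial torsion elements have finite centralizers. There is a constant $K$ such
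that, whenever $a\neq1$ and $a^c=b$, the coset $\langle a\rangle c$ contains an element of length at most
$K(|a|+|b|)$.
\end{prop}

\demo Choose an integer $\delta\geqslant1$ such that geodesic triangles in the Cayley graph are $\delta$-slim. Each side
of a geodesic quadrilateral then lies within $2\delta$ of the union of the other three. Let $B$ be the set of elements
of length at most $4\delta$, let $N=|B|$, and let $M\geqslant1$ bound the orders of those centralizers of elements of $B$
which are finite.

We may assume that $c$ is shortest in $\langle a\rangle c$. Let $1=w_0,w_1,\ldots,w_n=c$ be the vertices of a geodesic
$\gamma$. Put $L=N(|a|+|b|)+2\delta$, and call an index $i$ \emph{central} if $L<i<n-L$. We claim that
\begin{equation}\label{thin}
w_i^{-1}a^kw_i\in B\qquad\text{for all central $i$ and all $0\leqslant k\leqslant N$.}
\end{equation}
Form a quadrilateral from $\gamma$, its translate $a^k\gamma$, and geodesics from $1$ to $a^k$ and from $c$ to
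$a^kc=cb^k$. The last two sides have length at most $L-2\delta$, so they are more than $2\delta$ away from $w_i$. Thus
$d(w_i,a^kw_j)\leqslant2\delta$ for some $j$. By the minimality of $c$,
$$
n\leqslant d(1,a^kc)\leqslant i+2\delta+(n-j),\qquad n\leqslant d(a^k,c)\leqslant j+2\delta+(n-i).
$$
So $|i-j|\leqslant2\delta$ and $d(w_i,a^kw_i)\leqslant4\delta$, which proves~(\ref{thin}).

If $a$ has infinite order there is no central index, since~(\ref{thin}) would give $N+1$ distinct elements of $B$. If
$a$ has finite order, then $i\mapsto a^{w_i}$ sends the central indices into $B$. An equality $a^{w_i}=a^{w_j}=e\in B$
puts $w_i^{-1}w_j$ in the finite group $C_H(e)$, so each fibre of this map has at most $M$ elements. In both cases there
are at most $MN$ central indices, and therefore $n\leqslant2L+MN+1$. As $|a|\geqslant1$, we can take
$K=2N+4\delta+MN+1$. \qed

\begin{cor}\label{hypcor}
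Let $1\to F\to G\to H\to1$ be an algorithmic short exact sequence with TCP($F$) solvable, and with $H$ as in
Proposition~\ref{ball} and given by a finite presentation. Then CP($G$) is solvable if and only if $A_G$ is orbit
decidable.
\end{cor}

\demo Hyperbolic groups have solvable word problem, by Dehn's algorithm~\cite[III.$\Gamma$.2]{BH}. The constant $K$
depends only on the fixed group $H$ and its generators, so we may build it into the algorithm. Given words of total
length $\ell$ representing $a$ and $b$, let $S$ consist of all words of length at most $K\ell$. Proposition~\ref{ball}
gives $(*)$, and Proposition~\ref{cover} applies. \qed

Theorem~4.12 of~\cite{BMV} is the case of Corollary~\ref{hypcor} in which $F$ is virtually abelian, virtually free,
virtually polycyclic or virtually a surface group. For these groups TCP($F$) is solved in~\cite[Theorem~4.8]{BMV}, a
result we do not reprove. On the side of $H$, the derivation in~\cite{BMV} uses a conjugacy algorithm, generators for
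centralizers, a finiteness test based on the location of finite subgroups, and a lower bound on translation numbers.
Here Proposition~\ref{ball} and the word problem take the place of all four.

\end{document}
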